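\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\S{\mathbb{S}}
\renewcommand{\d}{\,{\rm d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convolution with affine surface measure]{Convolution with affine surface measure on convex hypersurfaces of translation and of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{42B20, 42A85, 52A20}
\keywords{$L^p$-improving measures, affine surface measure, convolution of singular measures, entropy.}
\begin{abstract}
We ask whether convolution with affine surface measure on a convex hypersurface of $\R^{d+1}$ maps $L^{(d+2)/(d+1)}$ to $L^{d+2}$ with a universal constant.
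We prove that it does for every convex hypersurface of translation, in every dimension, with norm less than $11$.
For every bounded convex graph of revolution we obtain the full expected range of exponents except for this endpoint.
No smoothness, finite type or multiplicity condition is imposed.
The case of a general convex hypersurface is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Averaging a function over translates of a curved hypersurface improves its integrability.
For a smooth compact hypersurface of $\R^{d+1}$ with nonvanishing curvature, the strongest estimate of this kind takes $L^{(d+2)/(d+1)}$ to $L^{d+2}$, see \cite{Li73}.
It fails where the curvature degenerates, and the natural remedy is to average against affine surface measure.

Let $\psi$ be a convex function on an open convex set $\Omega\subset\R^d$. Its graph carries the projection measure and the affine surface measure,
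$$\d\nu(\xi,\tau)=\delta(\tau-\psi(\xi))\d\xi\d\tau,\qquad \d\mu_\psi=(\det\psi''(\xi))^{\frac1{d+2}}\d\nu,$$
where the Hessian is taken in the almost everywhere sense. The inequality
\begin{equation}\label{eq:Main}
\|f\ast\mu_\psi\|_{L^{d+2}(\R^{d+1})}\leq A\|f\|_{L^{\frac{d+2}{d+1}}(\R^{d+1})}
\end{equation}
is affine invariant, and so one hopes for a constant $A$ which does not depend on $\psi$.
This problem goes back to Drury \cite{Dr90} and Oberlin \cite{Ob99} in the plane, and to Oberlin \cite{Ob00} in higher dimensions. See \cite{Gr19} for a general account, and \cite{CKZ07, CZ02, Li22} for the parallel problem in Fourier restriction theory.

Two methods have been available.
Oberlin \cite{Ob00} proved a restricted weak type version of \eqref{eq:Main}, and Gressman \cite{Gr13} the strong type version, under multiplicity hypotheses which limit the number of points where $d+1$ translates of the hypersurface meet.
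Such hypotheses hold for convex curves and for polynomial graphs. For $d\geq 2$ they can fail even when $\psi$ is a sum of convex functions of one variable, see Remark \ref{rem:Multiplicity}.
The second method uses decay of the Fourier transform. It applies to smooth convex hypersurfaces of finite type \cite{ISS99}, but the required damped decay estimates are false for general convex hypersurfaces \cite{CZ02}.\\

Our first result solves the problem for hypersurfaces of translation, with a constant which is also independent of the dimension.

\begin{theorem}\label{thm:Translation}
Let $d\geq1$, and let $\phi_1,\ldots,\phi_d$ be arbitrary convex functions on open intervals. If $\psi(\xi)=\phi_1(\xi_1)+\dots+\phi_d(\xi_d)$, then \eqref{eq:Main} holds with $A=11^{\frac d{d+2}}$.
\end{theorem}

\noindent The case $d=1$ is essentially known \cite{Gr13, Ob99}. The passage to higher dimensions rests on a product rule which needs no convexity.
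Given a continuous function $\psi$ and a Borel weight $w\geq0$ on an open subset of $\R^d$, let ${\bf A}(\psi,w)\in[0,\infty]$ be the $(d+2)$-th power of the norm of $f\mapsto f\ast(w^{1/(d+2)}\nu)$ from $L^{(d+2)/(d+1)}$ to $L^{d+2}$.

\begin{theorem}\label{thm:Product}
For $i=1,2$, let $\psi_i,w_i$ be as above, defined on an open subset of $\R^{d_i}$. Set $\psi(\xi_1,\xi_2)=\psi_1(\xi_1)+\psi_2(\xi_2)$ and $w(\xi_1,\xi_2)=w_1(\xi_1)w_2(\xi_2)$. If the two factors on the right are finite, then
$${\bf A}(\psi,w)\leq{\bf A}(\psi_1,w_1)\,{\bf A}(\psi_2,w_2).$$
\end{theorem}

\noindent Thus any function for which \eqref{eq:Main} is known may be used as a further summand in Theorem \ref{thm:Translation}, at the cost of a change in the constant.\\

Let $\mathcal T$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and $P=(\frac{d+1}{d+2},\frac1{d+2})$.
If $\mu_\psi$ is nonzero and compactly supported, then convolution with $\mu_\psi$ can map $L^p$ to $L^q$ only if $(\frac1p,\frac1q)\in\mathcal T$, as one sees by testing on balls and by duality.
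Our second application concerns hypersurfaces of revolution. The normalization below can be reached from any bounded convex graph of revolution by an affine map.

\begin{theorem}\label{thm:Revolution}
Let $d\geq2$, let $\phi:[0,1)\to[0,1]$ be convex and nondecreasing, and set $\psi(\xi)=\phi(|\xi|)$. Then, for every $(\frac1p,\frac1q)\in\mathcal T\setminus\{P\}$,
$$\|f\ast\mu_\psi\|_{L^q(\R^{d+1})}\leq C_{d,p,q}\|f\|_{L^p(\R^{d+1})},$$
where the constant does not depend on $\phi$.
\end{theorem}

\noindent These results fall short of the full problem in two respects: we do not reach the vertex $P$ in Theorem \ref{thm:Revolution}, and we do not prove \eqref{eq:Main} for an arbitrary convex function.

Our pointwise bounds are in the spirit of the comparison principle of Oliveira e Silva and Quilodr\'an \cite{OSQ20}.
They bound a convolution of projection measures pointwise by changing variables along rays, which reduces the Jacobian to an inequality for convex functions of one variable.
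Here, a similar change of variables produces pointwise bounds for weighted convolutions along single lines and rays, where convexity forces injectivity.
These partial bounds are then assembled by means of entropy, and so we never count the intersections of $d+1$ translates.
Changes of variables on products of copies of the hypersurface are standard in this subject \cite{Ch98, Gr13, Ob00}. The entropy duality is that of Carlen and Cordero-Erausquin \cite{CC09}, and the triangular order of conditioning is modelled on Knothe's map \cite{Kn57}.
\\

{\bf Overview.}
The pointwise bounds are in \S\ref{ssec:Pointwise}, and the entropy formulation is in \S\ref{ssec:Entropy}.
Theorems \ref{thm:Translation} and \ref{thm:Product} are proved in \S\ref{sec:Translation}, and Theorem \ref{thm:Revolution} in \S\ref{sec:Revolution}.
\\

{\bf Notation.}
We write $\gamma(\xi)=(\xi,\psi(\xi))$. For a convex function $\phi$ of one variable, $\phi'$ is the right derivative, and $\phi''$ is the almost everywhere derivative of $\phi'$.
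Polar coordinates are written $\xi=r\theta$, and $\d\theta$ is surface measure on $\S^{d-1}$.
The letter $C$ denotes constants which depend only on $d$ and on the parameters shown as subscripts.

\section{Convolution measures and entropy}

\subsection{Pointwise bounds for convolution measures}\label{ssec:Pointwise}
Parts (a) and (b) of the next result say that certain weighted convolutions have density at most $1$. In (a), equality holds for the parabola.

\begin{proposition}\label{prop:Pointwise}
Let $G:\R^{d+1}\to[0,\infty]$ be a Borel function.
\begin{itemize}
\item[(a)] If $d=1$ and $\psi=\phi$ is convex on an open interval, then
$$\iint G(\gamma(\xi)-\gamma(\xi'))\,|\phi'(\xi)-\phi'(\xi')|\d\xi\d\xi'\leq\|G\|_{L^1}.$$
\item[(b)] If $\psi$ is as in Theorem \ref{thm:Revolution}, then for every $\theta\in\S^{d-1}$,
$$\int_0^1\int_{|\xi'|<r}G(\gamma(\xi')-\gamma(r\theta))\,\big(\phi'(r)-\phi'(|\xi'|)\big)\d\xi'\d r\leq\|G\|_{L^1}.$$
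\item[(c)] For the same $\psi$ and every $s\in\R$, writing $\xi_j=r_j\theta_j$ with $r_j<1$,
$$\int_{\R^d}\int|\det(\theta_1,\ldots,\theta_d)|\prod_{j=1}^dG((x,s)-\gamma(\xi_j))\,\phi'(r_j)\d\xi_1\ldots\d\xi_d\d x\leq2\|G\|_{L^1}^d.$$
\end{itemize}
\end{proposition}

\begin{proof}
For (a), fix $\zeta=\xi-\xi'$. The function $\xi'\mapsto\phi(\xi'+\zeta)-\phi(\xi')$ is monotone and locally Lipschitz on an interval, and its derivative is $\phi'(\xi)-\phi'(\xi')$ almost everywhere. The integral in $\xi'$ is therefore at most $\int G(\zeta,\tau)\d\tau$. It remains to integrate in $\zeta$.

For (b), fix $\zeta=\xi'-r\theta$. The condition $|\xi'|<r$ reads $|\zeta|^2+2r\langle\zeta,\theta\rangle<0$, and so it restricts $r$ to an interval $J$. On $J$, consider the locally Lipschitz function
$$\Delta(r)=\phi(r)-\phi(|\zeta+r\theta|).$$
Since $r\mapsto|\zeta+r\theta|$ is $1$-Lipschitz, and $\phi'$ is nonnegative and nondecreasing,
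$$\Delta'(r)\geq\phi'(r)-\phi'(|\zeta+r\theta|)\geq0,\text{ for almost every }r\in J.$$
Hence the integral in $r$ is at most $\int_JG(\zeta,-\Delta(r))\Delta'(r)\d r\leq\int G(\zeta,\tau)\d\tau$, and we again integrate in $\zeta$.

For (c), use $y_j=x-\xi_j$ as variables and fix them. The map $x\mapsto(|x-y_j|)_{j=1}^d$ has Jacobian $|\det(\theta_1,\ldots,\theta_d)|$. If this is nonzero at some point, then the $y_j$ are affinely independent, and $d$ spheres with such centers have at most two common points. By the area formula, the integral in $x$ is at most
$$2\prod_{j=1}^d\int_0^1G(y_j,s-\phi(r))\phi'(r)\d r\leq2\prod_{j=1}^d\int_\R G(y_j,t)\d t.$$
Integration in $y_1,\ldots,y_d$ finishes the proof.
\end{proof}

The weights in Proposition \ref{prop:Pointwise} are bounded below on average by the following forms of Busemann's random simplex inequality \cite{Bu53}. Sharp constants are not needed, and we include the short proof.

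\begin{lemma}\label{lem:Simplex}
Let $g\geq0$ be a Borel function on an interval in \emph{(a)}, and on $\S^{d-1}$ in \emph{(b)}.
\begin{itemize}
\item[(a)] If $V$ is nondecreasing, then
$$\Big(\int g^{2/3}(V')^{1/3}\Big)^3\leq11\iint g(\xi)g(\xi')|V(\xi)-V(\xi')|\d\xi\d\xi'.$$
\item[(b)] We have
$$\Big(\int g^{\frac d{d+1}}\d\theta\Big)^{d+1}\leq C\int|\det(\theta_1,\ldots,\theta_d)|\prod_{j=1}^dg(\theta_j)\d\theta_1\ldots\d\theta_d.$$
\end{itemize}
\end{lemma}

\begin{proof}
Given $m+1$ vectors which span $\R^m$, omit one so that the determinant of the others is as large as possible in absolute value. By Cramer's rule, the omitted vector is a combination of the others with coefficients in $[-1,1]$. Consequently, every measurable $L\subset\R^m$ satisfies
\begin{equation}\label{eq:Busemann}
|L|^{m+1}\leq(m+1)2^m\int_{L^m}|\det(z_1,\ldots,z_m)|\d z_1\ldots\d z_m.
\end{equation}
Part (b) is the case $m=d$, $L=\{r\theta:0<r^{d+1}<g(\theta)\}$.
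The case $m=2$, $L=\{r(1,v):0<r^3<g(v)\}$ gives (a) for $V(v)=v$, with constant $32/3$.
For general $V$, let $V_0$ be a primitive of $V'$. Its increments are at most those of $V$, and it is injective on the set where $V_0'>0$. Apply the special case to the function which equals $g(\xi)/V_0'(\xi)$ at $v=V_0(\xi)$, for $\xi$ in this set, and which vanishes elsewhere.
\end{proof}

\subsection{An entropy formulation}\label{ssec:Entropy}
We denote differential entropy by $h$, and the entropy of an integer-valued variable by $H$. Entropies of variables in $\S^{d-1}$ refer to $\d\theta$.
Besides the chain rule and the fact that conditioning does not increase entropy, we use Gibbs' inequality
\begin{equation}\label{eq:Gibbs}
\E\log\int G(U,v)\d v\geq\E\log G(U,V)+h(V|U),\qquad G\geq0.
\end{equation}
This is Jensen's inequality for the conditional law of $V$ given $U$, and it also holds for counting measure. Whenever we apply it, $\log G(U,V)$ is bounded below by an integrable function.

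Let $\psi$ be continuous on an open set $\Omega\subset\R^d$. Call a weight $w$ \emph{tame} if it vanishes outside a compact subset of $\Omega$, and $\log w$ is bounded on $\{w>0\}$. By monotone convergence, it suffices to prove our estimates for tame truncations of $w$.
A random vector $(X,\xi)\in\R^{d+1}\times\Omega$ is \emph{admissible} if it has a bounded, compactly supported density which vanishes where $w(\xi)=0$. Set
$$Y=X-\gamma(\xi).$$
The map $(X,\xi)\mapsto(Y,\xi)$ preserves Lebesgue measure, and so $h(X,\xi)=h(Y,\xi)$. Bounded, compactly supported densities have finite entropy. We may thus define
\begin{align}
I&=h(Y)-h(\xi|X)=h(X)-h(\xi|Y),\label{eq:DefI}\\
\Phi&=h(\xi|X)+h(\xi|Y)+\E\log w(\xi)-dI,\notag\\
\Psi&=h(\xi|X)+\tfrac1{d+2}\E\log w(\xi).\notag
\end{align}

\begin{lemma}\label{lem:Duality}
Let $w$ be tame, $0<\lambda\leq1$, and $(\frac1p,\frac1q)=\lambda P$. Let $N$ be the norm of $f\mapsto f\ast(w^{1/(d+2)}\nu)$ from $L^p$ to $L^q$. Then
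$$\log N=\sup\Big\{\frac\lambda{d+2}\Phi+(1-\lambda)\Psi\Big\},$$
where the supremum is over admissible $(X,\xi)$. In particular, $\log{\bf A}(\psi,w)=\sup\Phi$.
\end{lemma}

\begin{proof}
Since $I=h(X)+h(Y)-h(X,\xi)$, the quantity in braces equals
\begin{equation}\label{eq:Functional}
h(X,\xi)+\tfrac1{d+2}\E\log w(\xi)-\tfrac1ph(Y)-\tfrac1{q'}h(X).
\end{equation}
The norm $N$ is the supremum of
$$B(f,g)=\iint g(X)f(X-\gamma(\xi))w(\xi)^{\frac1{d+2}}\d\xi\d X$$
over bounded, compactly supported $f,g\geq0$ with $\|f\|_p=\|g\|_{q'}=1$.
Given an admissible pair, let $f^p$ and $g^{q'}$ be the densities of $Y$ and $X$. By \eqref{eq:Gibbs}, $\log B(f,g)$ is at least \eqref{eq:Functional}.

Conversely, given $f,g$ with $B(f,g)>0$, divide the integrand by $B(f,g)$. This produces an admissible density, for which $\log f(Y)$ and $\log g(X)$ are integrable and
$$\log B(f,g)=h(X,\xi)+\tfrac1{d+2}\E\log w(\xi)+\E\log f(Y)+\E\log g(X).$$
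By \eqref{eq:Gibbs}, $\E\log f(Y)\leq-\frac1ph(Y)$ and $\E\log g(X)\leq-\frac1{q'}h(X)$. Hence $\log B(f,g)$ is at most \eqref{eq:Functional}.
\end{proof}

\section{Hypersurfaces of translation}\label{sec:Translation}
To pass to a lower dimension, we freeze some coordinates of one of the points $X,Y$, and project out the same coordinates of the other. This operation cannot increase $I$.

\begin{proof}[Proof of Theorem \ref{thm:Product}]
We may assume that $w_1,w_2$ are tame. Write ${\bf A}_i={\bf A}(\psi_i,w_i)$, and let $(X,\xi)$ be admissible for $(\psi,w)$. With $X=(x_1,x_2,s)$ and $Y=(y_1,y_2,t)$, we have
$$\xi_i=x_i-y_i,\qquad s-t=\psi_1(\xi_1)+\psi_2(\xi_2).$$
Define
$$\bar X=(x_2,s-\psi_1(\xi_1)),\qquad\bar Y=(y_2,t),$$
so that $\bar X-\bar Y=(\xi_2,\psi_2(\xi_2))$.
The vector $(y_1,\bar X,\xi_1,\xi_2)$ is a measure-preserving image of $(X,\xi)$. Therefore the conditional law of $(\bar X,\xi_2)$ given $y_1$ is almost surely admissible for $(\psi_2,w_2)$.
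Apply Lemma \ref{lem:Duality} to this law and average in $y_1$. Since $(y_1,\bar Y)=Y$, we obtain
\begin{equation}\label{eq:Conditional}
h(\xi_2|\bar X,y_1)+h(\xi_2|Y)+\E\log w_2(\xi_2)\leq d_2\big(h(\bar Y|y_1)-h(\xi_2|\bar X,y_1)\big)+\log{\bf A}_2.
\end{equation}
The pair $(\bar X,y_1)$ is a function of $(X,\xi_1)$, and so
$$h(\xi_2|\bar X,y_1)\geq h(\xi_2|X,\xi_1).$$
Moreover $h(y_1)\geq h(y_1|X)=h(\xi_1|X)$, whence $h(\bar Y|y_1)\leq h(Y)-h(\xi_1|X)$. It follows that
$$h(\bar Y|y_1)-h(\xi_2|\bar X,y_1)\leq h(Y)-h(\xi_1|X)-h(\xi_2|X,\xi_1)=I.$$
Thus \eqref{eq:Conditional} implies
\begin{equation}\label{eq:Second}
h(\xi_2|X,\xi_1)+h(\xi_2|Y)+\E\log w_2(\xi_2)\leq d_2I+\log{\bf A}_2.
\end{equation}

Next, condition on $x_2$, and consider the points $(x_1,s)$ and $(y_1,t+\psi_2(\xi_2))$, whose difference is $(\xi_1,\psi_1(\xi_1))$. The same argument, with the roles of $X,Y$ exchanged and the second expression for $I$ in \eqref{eq:DefI}, yields
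\begin{equation}\label{eq:First}
h(\xi_1|X)+h(\xi_1|Y,\xi_2)+\E\log w_1(\xi_1)\leq d_1I+\log{\bf A}_1.
\end{equation}
By the chain rule, the sum of \eqref{eq:Second} and \eqref{eq:First} is the inequality $\Phi\leq\log({\bf A}_1{\bf A}_2)$. Lemma \ref{lem:Duality} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Translation}]
Since $\det\psi''=\prod_j\phi_j''$ almost everywhere, Theorem \ref{thm:Product} reduces matters to showing that ${\bf A}(\phi,\phi'')\leq11$ for a convex function $\phi$ of one variable.
Let $f\geq0$ and $u=f^{3/2}$. Lemma \ref{lem:Simplex}(a), with $V=\phi'$ and $g(\xi)=u(X-\gamma(\xi))$, gives
$$(f\ast\mu_\phi)(X)^3\leq11\iint u(X-\gamma(\xi))\,u(X-\gamma(\xi'))\,|\phi'(\xi)-\phi'(\xi')|\d\xi\d\xi'.$$
Integrate in $X$, and apply Proposition \ref{prop:Pointwise}(a) to $G(Z)=\int u(X-Z)u(X)\d X$. The result is
$$\|f\ast\mu_\phi\|_3^3\leq11\|u\|_1^2=11\|f\|_{3/2}^3.\qedhere$$
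\end{proof}

\begin{remark}\label{rem:Multiplicity}
The hypersurfaces in Theorem \ref{thm:Translation} need not have bounded multiplicity. Let $\psi(\xi)=\xi_1^2+\xi_2^2+\sin\xi_2$ and $e=(1,1)$. Adding the equations $\psi(\xi\pm e)-\psi(\xi)=2$ gives $(\cos1-1)\sin\xi_2=0$, and either equation then determines $\xi_1$. So three translates of the graph meet transversally at infinitely many points. Any finite number of these survive a small perturbation of the translations.
\end{remark}

\section{Hypersurfaces of revolution}\label{sec:Revolution}
Let $\phi,\psi$ be as in Theorem \ref{thm:Revolution}. For $0<\varepsilon<1$, define a tame weight by
$$w(\xi)=\det\psi''(\xi)=\phi''(r)\big(\phi'(r)/r\big)^{d-1}$$
where $\varepsilon\leq r\leq1-\varepsilon$ and $\phi'(r),\phi''(r)\in[\varepsilon,1/\varepsilon]$, and by $w=0$ elsewhere. No constant below depends on $\varepsilon$.
Fix an admissible pair $(X,\xi)$, and write $X=(x,s)$, $Y=(y,t)$, $\xi=r\theta$. We will use the polar coordinates identity
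\begin{equation}\label{eq:Polar}
h(\xi|U)=h(r,\theta|U)+(d-1)\E\log r.
\end{equation}
The inequality for $\Phi$ splits into an angular part and a radial part.

\begin{lemma}\label{lem:Angular}
We have
$$h(\xi|Y)-h(r|Y)+h(\theta|X)+(d-1)\E\log\phi'(r)\leq(d-1)I+C.$$
\end{lemma}

\begin{proof}
Since $s=t+\phi(r)$ and $\phi'(r)\geq\varepsilon$, the pair $(Y,s)$ has a bounded, compactly supported density, and
\begin{equation}\label{eq:sY}
h(s|Y)=h(r|Y)+\E\log\phi'(r).
\end{equation}
Let $G_s$ be the conditional density of $Y$ given $s$, and set
$$g_X(\theta)=\int_0^1G_s(X-\gamma(r\theta))\,\phi'(r)\,r^{d-1}\d r.$$
By Lemma \ref{lem:Simplex}(b) and Proposition \ref{prop:Pointwise}(c), for almost every $s$,
$$\int_{\R^d}\Big(\int g_{(x,s)}^{\frac d{d+1}}\d\theta\Big)^{d+1}\d x\leq C.$$
Take logarithms, average in $s$, and apply \eqref{eq:Gibbs} in $x$ and then in $\theta$. This yields
$$h(x|s)+(d+1)h(\theta|X)+d\,\E\log g_X(\theta)\leq C.$$
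Applying \eqref{eq:Gibbs} in $r$, together with \eqref{eq:Polar}, we also get
$$\E\log g_X(\theta)\geq h(\xi|X)-h(\theta|X)+\E\log\phi'(r)-h(Y|s).$$
Finally,
$$h(x|s)-d\,h(Y|s)=h(X)-h(Y,s)-(d-1)h(Y|s)\geq h(X)-d\,h(Y)-h(s|Y).$$
The last three displays and \eqref{eq:sY} combine to give
$$h(X)+h(\theta|X)-h(r|Y)+(d-1)\E\log\phi'(r)\leq d\big(h(Y)-h(\xi|X)\big)+C.$$
By \eqref{eq:DefI}, the right-hand side equals $dI+C$, and $h(X)=I+h(\xi|Y)$.
\end{proof}

Let $\alpha(\theta|X)$ be the conditional density of $\theta$ given $X$. Where $\alpha>0$, define
$$k=k(X,\xi)=\big\lfloor\log\big(\alpha(\theta|X)\,r^{1-d}\big)\big\rfloor.$$
Since $\E\log\alpha=-h(\theta|X)$, and $\alpha\log(1/\alpha)\leq1$ on a sphere of finite measure, we have
\begin{equation}\label{eq:kBound}
\E|k|\leq C-h(\theta|X)+(d-1)\E\log(1/r)<\infty.
\end{equation}
By \eqref{eq:Gibbs} with $G(j)=e^{-\eta|j|}$, it follows that
\begin{equation}\label{eq:Hk}
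H(k)\leq\eta\,\E|k|+C_\eta,\text{ for every }\eta>0.
\end{equation}

\begin{lemma}\label{lem:Radial}
We have
$$h(\xi|X)-h(\theta|X)+h(r|Y)+\E\log\big(\phi''(r)r^{1-d}\big)\leq I+3H(k)+C.$$
\end{lemma}

\begin{proof}
Let $u$ be the density of $X$. Apply Proposition \ref{prop:Pointwise}(b) to $G=u(X+\cdot)$, and integrate against the probability measure $u(X)\alpha(\theta|X)\d X\d\theta$. After the substitution $X=Y+\gamma(\xi)$, this becomes
\begin{equation}\label{eq:RayIntegrated}
\int\!\!\iint_{r'<r}\frac{\alpha(\theta|Y+\gamma(\xi))}{r^{d-1}}\,u(Y+\gamma(\xi))\,u(Y+\gamma(\xi'))\big(\phi'(r)-\phi'(r')\big)\d\xi'\d\xi\d Y\leq1,
\end{equation}
where $r'=|\xi'|$. For $j\in\mathbb Z$, set
$$g_{Y,j}(r)=r^{d-1}\int_{\S^{d-1}}u(Y+\gamma(r\theta))\,{\bf 1}\{k(Y+\gamma(r\theta),r\theta)=j\}\d\theta.$$
In \eqref{eq:RayIntegrated}, keep only those pairs $\xi,\xi'$ at which $k$ takes the same value $j$. For such pairs, the first factor is at least $e^j$. By symmetry in $r,r'$ and Lemma \ref{lem:Simplex}(a),
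$$\sum_{j\in\mathbb Z}\int e^j\Big(\int_0^1g_{Y,j}^{2/3}(\phi'')^{1/3}\d r\Big)^3\d Y\leq22.$$
Apply \eqref{eq:Gibbs} in $Y$, in $j$ and in $r$, and drop the nonnegative term $H(k|Y)$:
$$h(Y)+\E k+3h(r|Y,k)+2\E\log g_{Y,k}(r)+\E\log\phi''(r)\leq C.$$
One more application, in $\theta$, together with \eqref{eq:Polar}, gives
$$\E\log g_{Y,k}(r)\geq h(\xi|Y,k)-h(r|Y,k)-h(X).$$
Conditioning on $k$ lowers an entropy by at most $H(k)$. Therefore
$$h(Y)+\E k+h(r|Y)+2h(\xi|Y)-2h(X)+\E\log\phi''(r)\leq3H(k)+C.$$
To finish, note that $h(Y)+2h(\xi|Y)-2h(X)=h(\xi|X)-I$ by \eqref{eq:DefI}, and that
$$\E k\geq-h(\theta|X)+\E\log r^{1-d}-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Revolution}]
Adding Lemmata \ref{lem:Angular} and \ref{lem:Radial}, we find that
\begin{equation}\label{eq:PhiBound}
\Phi\leq3H(k)+C.
\end{equation}
We absorb the term $H(k)$ by means of $\Psi$. Set
$$M=\big(\phi''(\phi')^{d-1}\big)^{\frac1{d+2}},\qquad a=\frac{d^2-1}{d+2},$$
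so that $r^{d-1}(\det\psi'')^{1/(d+2)}=r^aM(r)$.
By convexity, $(1-r)\phi'(r)\leq1$. Hence $\phi'\leq2^j$ on the interval $J_j=[1-2^{1-j},1-2^{-j}]$, $j\geq1$, and $\int_{J_j}\phi''\leq2^j$. H\"older's inequality gives
$$\int_{J_j}M\leq2^{-j\frac{d+1}{d+2}}\,2^{\frac{jd}{d+2}}=2^{-\frac j{d+2}}.$$
Thus $\int_0^1M\leq C$, and in particular $\mu_\psi$ has total mass at most $C$. By \eqref{eq:Polar} and \eqref{eq:Gibbs},
\begin{align*}
\Psi&=h(\theta|X)+h(r|\theta,X)+\E\log M(r)-a\,\E\log(1/r)\\
&\leq h(\theta|X)-a\,\E\log(1/r)+C.
\end{align*}
We have $h(\theta|X)\leq\log|\S^{d-1}|$, $r<1$ and $d-1\leq2a$. Comparison with \eqref{eq:kBound} then shows that $\E|k|\leq C-2\Psi$. From \eqref{eq:Hk} and \eqref{eq:PhiBound} we conclude that
$$\Phi+6\eta\Psi\leq C_\eta,\text{ for every }\eta>0.$$

Given $0<\lambda<1$, choose $6\eta=(d+2)(1-\lambda)/\lambda$. Lemma \ref{lem:Duality} yields the desired estimate at $(\frac1p,\frac1q)=\lambda P$ for the truncated weight, and we let $\varepsilon\to0$.
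The adjoint operator is convolution with the reflection of $\mu_\psi$, which has the same norms. So the estimate also holds on the open segment from $P$ to $(1,1)$.
It holds at $(0,0)$ and $(1,1)$ because the mass of $\mu_\psi$ is at most $C$.
The convex hull of these points is $\mathcal T\setminus\{P\}$, and the Riesz--Thorin theorem completes the proof.
\end{proof}

\begin{remark}
The term $H(k)$ in \eqref{eq:PhiBound} is the only obstacle to reaching $P$ by this argument. It appears because Proposition \ref{prop:Pointwise}(b) requires the point on the ray to be the one farther from the axis, so that \eqref{eq:RayIntegrated} is not symmetric in $\xi,\xi'$.
\end{remark}

\end{document}
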